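# The Hausel–Letellier–Rodriguez-Villegas formulas as twisted Euler products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Hausel, Letellier and Rodriguez-Villegas for the $E$-polynomial of generic $\mathrm{GL}_n$ character varieties. The point count is one coefficient of an Euler product twisted by central characters. After taking logarithms, orthogonality and genericity leave a single term. The same lemma gives their two companion formulas, for tensor product multiplicities and for quiver varieties.

## 1. Statements and previous work

### 1.1 The theorems

Fix $g\ge0$, $k\ge1$, and partitions $\mu^i=(\mu_{i1},\dots,\mu_{ir_i})$ of $n\geq 1$ for $1\le i\le k$. Put
$$\kappa=2g-2+k,\qquad d_\mu=\kappa n^2-\sum_{i,j}\mu_{ij}^2+2 .$$

An *array* is a family $\nu=(\nu_{ij})$ of non-negative integers, indexed like $\mu$, whose $k$ row sums are all equal. The common sum is denoted $|\nu|$. Arrays are ordered entrywise.

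For a family $\xi=(\xi_{ij})$ in an abelian group, put $\xi^\nu=\prod\xi_{ij}^{\nu_{ij}}$. Call $\xi$ *generic* if the entries in each row are distinct and
$$\xi^\mu=1,\qquad \xi^\nu\ne1\ \text{ for every array } 0<\nu<\mu .$$
In an additive group these conditions are read additively.

Take variables $x_i=(x_{i1},\dots,x_{ir_i})$ and define
$$\Omega(z,w;x)=\sum_\lambda \mathcal H_\lambda(z,w)\prod_{i=1}^k\tilde H_\lambda(x_i;z^2,w^2),\qquad
\mathcal H_\lambda=\prod_{\square\in\lambda}\frac{(z^{2a+1}-w^{2l+1})^{2g}}{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})}.$$
Here $\lambda$ runs over all partitions, $a$ and $l$ are the arm and leg of a cell, and $\tilde H_\lambda$ is the modified Macdonald polynomial [GH]. The plethystic logarithm $V=\operatorname{Log}\Omega$ is defined by $\log\Omega=\sum_{m\ge1}\frac1mV(z^m,w^m;x^m)$. Set
$$\mathbb H_\mu(z,w)=(z^2-1)(1-w^2)\,[x^\mu]\operatorname{Log}\Omega .$$
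This is the function of [HLRV], because pairing with $h_\mu$ extracts the coefficient of $x^\mu$.

The main theorem is [HLRV, Theorem 1.2.3].

**Theorem A.** *Let $\xi$ be generic in $\mathbb C^\times$, and let $C_i\subset \mathrm{GL}_n(\mathbb C)$ be the semisimple class with eigenvalues $\xi_{ij}$ of multiplicities $\mu_{ij}$. Put*
$$\mathcal U=\Big\{(A,B,X)\in \mathrm{GL}_n^{2g}\times\prod_i C_i:\ \prod_{s=1}^gA_sB_sA_s^{-1}B_s^{-1}\prod_{i=1}^kX_i=1\Big\},\qquad \mathcal M=\mathcal U/\!/\mathrm{PGL}_n .$$
*Then $E(\mathcal M;u,v)$ depends only on $q=uv$ and equals $q^{d_\mu/2}\,\mathbb H_\mu(\sqrt q,1/\sqrt q)$.*

We also prove its two companions, [HLRV, Theorems 1.4.1 and 1.3.1].

**Theorem B.** *Let $\xi$ be a generic family of characters of $\mathbb F_q^\times$. Let $R_i$ be the character of $\mathrm{GL}_n(\mathbb F_q)$ parabolically induced from the character $\boxtimes_j(\xi_{ij}\circ\det)$ of $\prod_j\mathrm{GL}_{\mu_{ij}}(\mathbb F_q)$. Let $\Lambda(Y)=q^{g\dim C(Y)}$, where $C(Y)$ is the centralizer of $Y$. Then*
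$$\langle\Lambda\otimes R_1\otimes\dots\otimes R_k,1\rangle=\mathbb H_\mu(0,\sqrt q).$$

**Theorem C.** *Let $\xi$ be generic in $(\mathbb C,+)$, and let $O_i\subset\mathfrak{gl}_n(\mathbb C)$ be the semisimple orbit with eigenvalues $\xi_{ij}$ of multiplicities $\mu_{ij}$. Put*
$$\mathcal V=\Big\{(A,B,X)\in\mathfrak{gl}_n^{2g}\times\prod_iO_i:\ \sum_s[A_s,B_s]+\sum_iX_i=0\Big\},\qquad\mathcal Q=\mathcal V/\!/\mathrm{PGL}_n .$$
*Then $H_c^*(\mathcal Q)$ is pure, $E(\mathcal Q;u,v)$ depends only on $q=uv$, and*
$$P_c(\mathcal Q;\sqrt q)=E(\mathcal Q;q)=q^{d_\mu/2}\,\mathbb H_\mu(0,\sqrt q).$$

In Theorems A and C, our genericity condition is that of [HLRV]. In Theorem B, their condition implies ours: apply it to the Levi subgroups $\mathrm{GL}_n$ and $\mathrm{GL}_{|\nu|}\times\mathrm{GL}_{n-|\nu|}$. So all three theorems are stated at full strength. In particular, $\mu$ may be divisible in A and B. We do not address the conjecture of [HLRV] on mixed Hodge polynomials.

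### 1.2 Previous proofs

Hausel and Rodriguez-Villegas [HRV1] proved Theorem A for one puncture with central monodromy. The simplest proof of the general case that I know of is the original one [HLRV, §§4–5]. Starting from Frobenius's formula and the classification and degrees of the irreducible characters, it has four steps.

1. It expands each character in Deligne–Lusztig characters and evaluates them by Green polynomials and a count of rational maximal tori.
2. It sums over the characters of each type by Möbius inversion, using Hanlon's theorem on fixed-point partition lattices [Ha].
3. It converts the result into Schur functions through Hall–Littlewood identities.
4. It matches the constants with an explicit expansion of $\operatorname{Log}$ over types.

Theorem B is proved in the same way. Theorem C also needs a character formula for Fourier transforms on the Lie algebra. Its purity statement uses an orbifold compactification and a topological trivialization.

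Later work extends these results. Scognamiglio treats non-generic classes using multitypes [Sc1], and non-generic multiplicities using quiver representations [Sc2]. The paper [GKNW] treats regular classes in reductive groups by Deligne–Lusztig theory.

### 1.3 What is new

The theorems are not new; the proof is. Steps 1–4 are replaced by Lemmas 1–3 below, each proved in a few lines. We use no Deligne–Lusztig theory, Green polynomials, types or lattice Möbius functions. For Theorem A we use no Hall–Littlewood functions either.

Our only input on the characters of $\mathrm{GL}_n(\mathbb F_q)$ is their classification and degrees, which the original proof also needs. We do not need to construct or parametrize the cuspidal characters. Theorems B and C do not use the classification at all. No lemma of [HLRV] is assumed.

Untwisted Euler products are a standard route to plethystic formulas; see [RV], [Mo, Lemma 22], [HRV1, §3.8] and [Me, §2.2]. The idea here is to put the eigenvalues into the product as a twist, so that genericity itself extracts the plethystic logarithm. I have not found this argument in the literature.

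## 2. The Euler product lemma

Let $\Gamma$ be an abelian group and $S$ a set. Suppose each $\rho\in S$ has a degree $d(\rho)\ge1$ and a character $\omega_\rho:\Gamma\to\mathbb C^\times$, and that there are finitely many $\rho$ of each degree. Consider the following orthogonality condition: for some numbers $N_m$ and all $m\ge1$,
$$p_m(b):=\sum_{\rho:\ d(\rho)\mid m}d(\rho)\,\omega_\rho(b)^{m/d(\rho)}=\begin{cases}N_m&\text{if } b=1,\\0&\text{if } b\ne1.\end{cases}\tag{O}$$
Given $q>1$ and a family $\xi=(\xi_{ij})$ in $\Gamma$, write
$$q_\rho=q^{d(\rho)},\qquad x_\rho=\big(\omega_\rho(\xi_{ij})\,x_{ij}^{d(\rho)}\big)_{i,j}.$$
The $i$-th row of $x_\rho$ is denoted $x_{\rho,i}$.

**Lemma 1.** *Assume (O). Let $F(t;x)=1+\sum_{\nu>0}F_\nu(t)x^\nu$, where $\nu$ runs over arrays and $F_\nu\in\mathbb Q(t)$ has no finite pole with $|t|>1$. Write $\operatorname{Log}F=\sum_{\nu>0} V_\nu(t)x^\nu$. Then*
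$$\log\prod_{\rho\in S}F(q_\rho;x_\rho)=\sum_{\nu>0,\ \xi^\nu=1}\ \sum_{m\ge1}\frac{N_m}{m}V_\nu(q^m)\,x^{m\nu}.\tag{1}$$
*If $\xi$ is generic, then*
$$[x^\mu]\prod_{\rho\in S} F(q_\rho;x_\rho)=N_1V_\mu(q).$$

*Proof.* By the definition of $\operatorname{Log}$, the left side of (1) is
$$\sum_\rho\sum_{j\ge1}\sum_\nu\frac1j\,V_\nu(q^{jd(\rho)})\,\omega_\rho(\xi^\nu)^j\,x^{jd(\rho)\nu}
=\sum_\nu\sum_{m\ge1}\frac{p_m(\xi^\nu)}m\,V_\nu(q^m)\,x^{m\nu},$$
where $m=jd(\rho)$. Now (O) gives (1).

If $\xi$ is generic, the only term of (1) whose monomial divides $x^\mu$ has $\nu=\mu$ and $m=1$. Exponentiating gives the second claim. ∎

We apply this to the specializations $(z,w)=(\sqrt t,1/\sqrt t)$ and $(z,w)=(0,\sqrt t)$ of $\Omega$. The denominators in $\Omega$ and $\operatorname{Log}\Omega$ are products of binomials $z^{2i}-w^{2j}$ with $(i,j)\neq(0,0)$. Hence both specializations are defined and commute with $\operatorname{Log}$.

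## 3. Proof of Theorem A

### 3.1 Classical facts

**Schur functions.** Let $y_t=(t^{-1},t^{-2},\dots)$, and let $x_iy_t$ be the alphabet of all products $x_{ij}t^{-m}$ with $m\ge1$. Write $h=a+l+1$ for the hook length. The hook formula [Mac, I.3, Example 2] reads
$$D_\lambda(t):=s_\lambda(y_t)=\prod_{\square\in\lambda}\frac{t^a}{t^h-1}.$$

Macdonald's polynomial $P_\lambda$ with equal parameters is $s_\lambda$ [Mac, VI.4]. For the modified polynomials, normalized by $\tilde H_\lambda(1,0,0,\dots)=1$, this says
$$\tilde H_\lambda(x_i;t^{-1},t)=s_\lambda(x_iy_t)/D_\lambda(t).$$
At $(z,w)=(1/\sqrt t,\sqrt t)$, each cell contributes $\big(t^{-2a-1}(t^h-1)^2\big)^{g-1}$ to $\mathcal H_\lambda$. Transposing $\lambda$ shows that $\Omega$ is symmetric in $z$ and $w$. Therefore
$$F(t;x):=\Omega(\sqrt t,1/\sqrt t;x)=\sum_\lambda t^{(1-g)|\lambda|}D_\lambda(t)^{-\kappa}\prod_{i=1}^ks_\lambda(x_iy_t).\tag{2}$$

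**Classification and degrees.** Put $G_m=\mathrm{GL}_m(\mathbb F_q)$ and $\gamma_m=\prod_{j=1}^m(q^j-1)$, so that $|G_m|=q^{\binom m2}\gamma_m$. Let $S$ be the set of irreducible cuspidal characters of all the groups $G_d$ with $d\ge1$. If $\rho$ is such a character of $G_d$, put $d(\rho)=d$, and let $\omega_\rho$ be its central character, a character of $\Gamma=\mathbb F_q^\times$.

We use the following theorem of Green [Gr]; see [Mac, IV.4–6] or [Ze, §§9–11].

> Parabolic induction makes the direct sum of the groups of virtual characters of the $G_m$, $m\geq0$, into a ring. This ring is a tensor product of copies of the ring of symmetric functions, one for each $\rho\in S$, and $s_{(1)}$ in the $\rho$-th copy is $\rho$. The irreducible characters of $G_m$ are the elements $\chi^{\boldsymbol\lambda}=\bigotimes_\rho s_{\boldsymbol\lambda(\rho)}$, where $\boldsymbol\lambda$ is a partition-valued function on $S$ with $\|\boldsymbol\lambda\|:=\sum_\rho d(\rho)|\boldsymbol\lambda(\rho)|=m$. Their degrees are $\chi^{\boldsymbol\lambda}(1)=\gamma_m\prod_\rho D_{\boldsymbol\lambda(\rho)}(q_\rho)$.

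Since $\chi^{\boldsymbol\lambda}$ is a constituent of $\prod_\rho\rho^{|\boldsymbol\lambda(\rho)|}$, its central character is
$$\omega_{\boldsymbol\lambda}=\prod_\rho\omega_\rho^{|\boldsymbol\lambda(\rho)|}.\tag{3}$$

### 3.2 Orthogonality for cuspidal characters

**Lemma 2.** *The set $S$ satisfies (O) with $N_m=q^m-1$.*

*Proof.* Let $b\in\mathbb F_q^\times$ have order $e$. Averaging the column orthogonality relation for the pairs $(bY,Y)$ over $Y\in G_m$ gives
$$\sum_{\|\boldsymbol\lambda\|=m}\omega_{\boldsymbol\lambda}(b)=\#\{\text{conjugacy classes } C\subset G_m:\ bC=C\}.$$

A conjugacy class corresponds to a sequence $f_1,f_2,\dots\in\mathbb F_q[X]$ of monic polynomials with $f_j(0)\ne0$ and $\sum_j j\deg f_j=m$. The roots of $f_j$ are the eigenvalues of the Jordan blocks of size $j$. The class is fixed by $b$ exactly when every $f_j$ lies in $\mathbb F_q[X^e]$.

Monic polynomials with non-zero constant term have generating function $(1-T)/(1-qT)$. Summing over $m$ and using (3), we get
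$$\prod_{j\ge1}\prod_\rho\frac1{1-\omega_\rho(b^j)T^{jd(\rho)}}=\prod_{j\ge1}\frac{1-T^{ej}}{1-qT^{ej}}.$$
Take logarithms and compare coefficients of $T^m$:
$$\sum_{j\mid m}j\,p_{m/j}(b^j)=\sum_{j\mid m,\ b^j=1}j\,(q^{m/j}-1).$$
By induction on $m$, simultaneously for all $b$, the terms with $j>1$ cancel. The terms with $j=1$ give (O). ∎

### 3.3 Character values

Let $\xi_{ij}\in\mathbb F_q^\times$ be distinct within each row. Put $\sigma_i=\operatorname{diag}(\xi_{i1}I_{\mu_{i1}},\dots,\xi_{ir_i}I_{\mu_{ir_i}})$. Its centralizer in $G_n$ is $L_i=\prod_jG_{\mu_{ij}}$. The next lemma is the standard Harish-Chandra restriction argument, written as a generating function.

**Lemma 3.** *If $\|\boldsymbol\lambda\|=n$, then*
$$\frac{\chi^{\boldsymbol\lambda}(\sigma_i)}{\prod_j\gamma_{\mu_{ij}}}=[x_i^{\mu^i}]\prod_\rho s_{\boldsymbol\lambda(\rho)}(x_{\rho,i}\,y_{q_\rho}).$$

*Proof.* Put $r=r_i$, and let $U$ be the unipotent radical of the standard parabolic subgroup with Levi factor $L_i$. The map $v\mapsto v\sigma_iv^{-1}$ from $U$ to $\sigma_iU$ is injective because $U\cap L_i=1$, so it is bijective. Hence
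$$\chi^{\boldsymbol\lambda}(\sigma_i)=\frac1{|U|}\sum_{v\in U}\chi^{\boldsymbol\lambda}(\sigma_iv).$$
This is the trace of $\sigma_i$ on the $U$-invariants of the representation.

By Frobenius reciprocity, the character $\chi^{\boldsymbol\pi_1}\boxtimes\dots\boxtimes\chi^{\boldsymbol\pi_r}$ of $L_i$ occurs in these invariants with multiplicity $\prod_\rho c^{\boldsymbol\lambda(\rho)}_{\boldsymbol\pi_1(\rho)\dots\boldsymbol\pi_r(\rho)}$, where $c^\lambda_{\pi_1\dots\pi_r}=\langle s_\lambda,s_{\pi_1}\cdots s_{\pi_r}\rangle$.

Each block of $\sigma_i$ is scalar. For $\|\boldsymbol\pi\|=m$, the degree formula and (3) give
$$\frac{\chi^{\boldsymbol\pi}(\xi_{ij}I_m)}{\gamma_m}\,x_{ij}^m=\prod_\rho s_{\boldsymbol\pi(\rho)}\big(\omega_\rho(\xi_{ij})\,x_{ij}^{d(\rho)}\,y_{q_\rho}\big).$$
Multiply over $j$ and sum with the multiplicities above. The lemma follows by applying, for each $\rho$, the identity [Mac, I.5]
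$$s_\lambda(Z_1\cup\dots\cup Z_r)=\sum_{\pi_1,\dots,\pi_r} c^\lambda_{\pi_1\dots\pi_r}\prod_js_{\pi_j}(Z_j).\qquad∎$$

### 3.4 The point count

Let $\mathcal U(\mathbb F_q)$ be the set of solutions in $G_n$ of the equation in Theorem A, with $X_i$ conjugate to $\sigma_i$. Frobenius's formula, valid in any finite group, says
$$\frac{\#\mathcal U(\mathbb F_q)}{|G_n|}=\sum_{\chi\in\operatorname{Irr}G_n}\Big(\frac{|G_n|}{\chi(1)}\Big)^{\kappa}\prod_{i=1}^k\frac{\chi(\sigma_i)}{|L_i|}.$$
Insert the degree formula and Lemma 3. The powers of $q$ from the group orders have total exponent
$$\kappa\binom n2-\sum_{i,j}\binom{\mu_{ij}}2=\frac{d_\mu}2-1+(1-g)n.$$
The right side therefore becomes
$$q^{d_\mu/2-1}\,[x^\mu]\sum_{\boldsymbol\lambda}\prod_\rho\Big(q_\rho^{(1-g)|\boldsymbol\lambda(\rho)|}\,D_{\boldsymbol\lambda(\rho)}(q_\rho)^{-\kappa}\prod_is_{\boldsymbol\lambda(\rho)}(x_{\rho,i}\,y_{q_\rho})\Big).$$
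We may sum over all finitely supported $\boldsymbol\lambda$, since only those with $\|\boldsymbol\lambda\|=n$ contribute to $x^\mu$. The sum then factors over $\rho$, and (2) gives
$$\frac{\#\mathcal U(\mathbb F_q)}{|G_n|}=q^{d_\mu/2-1}\,[x^\mu]\prod_{\rho\in S}F(q_\rho;x_\rho).\tag{4}$$

If $\xi$ is generic, Lemmas 1 and 2 show that the coefficient in (4) is $(q-1)V_\mu(q)$. Thus
$$\frac{\#\mathcal U(\mathbb F_q)}{|\mathrm{PGL}_n(\mathbb F_q)|}=q^{d_\mu/2}\,\frac{(q-1)^2}{q}\,V_\mu(q)=q^{d_\mu/2}\,\mathbb H_\mu(\sqrt q,1/\sqrt q).\tag{5}$$

### 3.5 From finite fields to $\mathbb C$

This step is standard, and follows the route of [HRV1] and [HLRV]. Let $\xi$ now be generic in $\mathbb C^\times$.

Suppose a subspace of $\mathbb C^n$ is invariant under all the matrices of a point of $\mathcal U$. Let $\nu$ record the multiplicities of the eigenvalues of the $X_i$ on it. Taking determinants of the restricted equation gives $\xi^\nu=1$, so the subspace is $0$ or $\mathbb C^n$. By Schur's lemma, $\mathrm{PGL}_n$ acts on $\mathcal U$ with trivial stabilizers. By Luna's slice theorem [Lu], $\mathcal U\to\mathcal M$ is therefore a $\mathrm{PGL}_n$-torsor.

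Spread this torsor out over a finitely generated ring $R\subset\mathbb C$. Choose $R$ so that the following elements are units:

- all the $\xi_{ij}$;
- the differences $\xi_{ij}-\xi_{ij'}$ for $j\neq j'$;
- the elements $\xi^\nu-1$ for arrays $0<\nu<\mu$.

The class $C_i$ is described over $R$ by its characteristic polynomial and the equation $\prod_j(X_i-\xi_{ij})=0$.

Under every homomorphism $R\to\mathbb F_q$, the family $\xi$ remains generic. By Lang's theorem, each point of $\mathcal M(\mathbb F_q)$ has exactly $|\mathrm{PGL}_n(\mathbb F_q)|$ preimages in $\mathcal U(\mathbb F_q)$. So (5) gives $\#\mathcal M(\mathbb F_q)=P(q)$, where
$$P(t)=t^{d_\mu/2}\,\mathbb H_\mu(\sqrt t,1/\sqrt t)\in\mathbb Q(t).$$
This rational function takes integer values at infinitely many integers, so it is a polynomial.

Katz's theorem [HRV1, Appendix] states that if a model over $R$ has $P(q)$ points under every homomorphism $R\to\mathbb F_q$, for a fixed polynomial $P$, then the complex variety has $E$-polynomial $P(uv)$. This proves Theorem A. ∎

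**Remark.** Formula (4) did not use genericity, and it holds for every array in place of $\mu$. For arbitrary eigenvalues, distinct within each row, (1) therefore gives
$$\sum_\nu q^{1-d_\nu/2}\,\frac{\#\mathcal U_\nu(\mathbb F_q)}{|G_{|\nu|}|}\,x^\nu=\operatorname{Exp}\Big(\frac t{t-1}\sum_{\nu>0,\ \xi^\nu=1}\mathbb H_\nu(\sqrt t,1/\sqrt t)\,x^\nu\Big)\Big|_{t=q},$$
where $\operatorname{Exp}$ is the inverse of $\operatorname{Log}$. This is the point count behind the main theorem of [Sc1].

## 4. Theorem B and the point count for Theorem C

### 4.1 Finite modules

Let $M_\lambda$ be the finite module of type $\lambda$ over a discrete valuation ring whose residue field has $t$ elements. We need two classical facts.

First, by [Mac, II.1],
$$|\operatorname{End}M_\lambda|=\prod_{\square\in\lambda}t^{2l+1},\qquad|\operatorname{Aut}M_\lambda|=|\operatorname{End}M_\lambda|\prod_{\square:\ a=0}(1-t^{-l-1}).$$
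Comparing cell by cell gives
$$\mathcal H_\lambda(0,\sqrt t)=|\operatorname{End}M_\lambda|^g/|\operatorname{Aut}M_\lambda|.\tag{6}$$

Second, chains of submodules are counted by
$$\tilde H_\lambda(u_1,\dots,u_r;0,t)=\sum_{0=W_0\subseteq\dots\subseteq W_r=M_\lambda}\ \prod_ju_j^{\operatorname{length}(W_j/W_{j-1})}.\tag{7}$$
To see this, use the Hall algebra isomorphism $[M_\lambda]\mapsto t^{-n(\lambda)}P_\lambda(\,\cdot\,;t^{-1})$ of [Mac, III (3.4)], where $n(\lambda)=\sum_\square l$. It sends the sum of all modules of length $m$ to $h_m$. So the number of chains with successive lengths $\alpha$ is the coefficient of $t^{-n(\lambda)}P_\lambda$ in $h_\alpha$. In terms of Kostka numbers and Kostka–Foulkes polynomials, that coefficient is
$$\sum_\pi K_{\pi\alpha}\,t^{n(\lambda)}K_{\pi\lambda}(t^{-1})=[u^\alpha]\tilde H_\lambda(u;0,t).$$
See also [Me, §2].

### 4.2 One computation for both theorems

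Let $(\mathbb G,\mathcal X,\tau)$ be either $(\mathbb G_m,\mathrm{GL}_n(\mathbb F_q),\det)$ or $(\mathbb G_a,\mathfrak{gl}_n(\mathbb F_q),\operatorname{tr})$. Let $\eta=(\eta_{ij})$ be a generic family of characters of $\mathbb G(\mathbb F_q)$. For $Y\in\mathcal X$, let $\operatorname{End}Y$ be the algebra of matrices commuting with $Y$, and put
$$R_i(Y)=\sum_W\prod_j\eta_{ij}\big(\tau(Y\mid W_j/W_{j-1})\big).$$
The sum is over the $Y$-stable flags $W$ in $\mathbb F_q^n$ of type $\mu^i$, meaning that $\dim W_j/W_{j-1}=\mu_{ij}$.

**Proposition 4.**
$$\frac1{|G_n|}\sum_{Y\in\mathcal X}|\operatorname{End}Y|^g\prod_{i=1}^kR_i(Y)=\frac{|\mathbb G(\mathbb F_q)|}{q-1}\,\mathbb H_\mu(0,\sqrt q).$$

*Proof.* Let $S$ now be the set of closed points of $\mathbb G$, with their usual degrees, and let $\Gamma$ be the character group of $\mathbb G(\mathbb F_q)$. Let $\tau_\rho\in\mathbb G(\mathbb F_q)$ be the norm, respectively the trace, of $\rho$. Put $\omega_\rho(b)=b(\tau_\rho)$.

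Then $p_m(b)$ is the sum over $\mathbb G(\mathbb F_{q^m})$ of $b$ composed with the norm, respectively the trace. These maps are surjective homomorphisms, so (O) holds with $N_m=|\mathbb G(\mathbb F_{q^m})|$.

The left side of the proposition is a sum over isomorphism classes of $n$-dimensional modules $M$ over the coordinate ring of $\mathbb G$, each weighted by $1/|\operatorname{Aut}M|$. Modules, their endomorphisms and their chains of submodules all decompose uniquely into $\rho$-primary parts. A $\rho$-primary module of length $m$ has dimension $m\,d(\rho)$, and on it $b(\tau(Y))=\omega_\rho(b)^m$.

By (6) and (7) with $t=q_\rho$, the left side is therefore
$$[x^\mu]\prod_{\rho\in S}\Omega(0,\sqrt{q_\rho};x_\rho),$$
where $x_\rho$ is formed from $\eta$. Apply Lemma 1, noting that $\mathbb H_\mu(0,\sqrt q)=(q-1)V_\mu(q)$ for this specialization. ∎

**Proof of Theorem B.** Take $\mathbb G=\mathbb G_m$ and $\eta=\xi$. The formula for an induced character identifies $R_i(Y)$ with the character in the theorem. Also $\Lambda(Y)=|\operatorname{End}Y|^g$. So Proposition 4 is exactly the assertion. ∎

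**The $E$-polynomial in Theorem C.** Let $\xi$ be generic in $(\mathbb F_q,+)$, and let $\psi$ be a non-trivial additive character. The characters $\eta_{ij}(z)=\psi(\xi_{ij}z)$ form a generic family. We have
$$\sum_{A,B}\psi(\operatorname{tr}Y[A,B])=q^{n^2}|\operatorname{End}Y|.$$
Fourier inversion on $\mathfrak{gl}_n(\mathbb F_q)$ therefore gives
$$\#\mathcal V(\mathbb F_q)=q^{(g-1)n^2}\sum_Y|\operatorname{End}Y|^g\prod_i\sum_{X\in O_i}\psi(\operatorname{tr}YX).$$

Each $X\in O_i$ preserves a unique flag $W$ of type $\mu^i$ such that it acts on $W_j/W_{j-1}$ by $\xi_{ij}$. For fixed $W$, these $X$ form a coset of the nilradical $\mathfrak u_W$ of the stabilizer of $W$. The sum of $\psi(\operatorname{tr}YX)$ over this coset vanishes unless $Y\in\mathfrak u_W^\perp$, that is, unless $Y$ preserves $W$. In that case
$$\operatorname{tr}YX=\sum_j\xi_{ij}\operatorname{tr}(Y\mid W_j/W_{j-1}).$$
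Hence
$$\sum_{X\in O_i}\psi(\operatorname{tr}YX)=q^{(n^2-\sum_j\mu_{ij}^2)/2}\,R_i(Y).$$

The powers of $q$ multiply to $q^{d_\mu/2-1}$. Proposition 4 with $\mathbb G=\mathbb G_a$ gives
$$\frac{\#\mathcal V(\mathbb F_q)}{|\mathrm{PGL}_n(\mathbb F_q)|}=q^{d_\mu/2}\,\mathbb H_\mu(0,\sqrt q).$$

Now repeat §3.5 with traces in place of determinants. This time invert the differences $\xi_{ij}-\xi_{ij'}$ and the sums $\xi\cdot\nu=\sum\xi_{ij}\nu_{ij}$ for $0<\nu<\mu$. This gives the stated formula for $E(\mathcal Q;u,v)$. ∎

## 5. Purity

It remains to prove that $H_c^*(\mathcal Q)$ is pure. We use a flag version of Nakajima's one-parameter family [CBV, Appendix], which also underlies the proof in [HLRV]. One exact sequence replaces the compactification and trivialization of the family.

**The family.** Let $\mathcal Y$ be the space of tuples $(t,A,B,X,W)$ such that:

- $t\in\mathbb C$ and $(A,B,X)\in\mathfrak{gl}_n^{2g+k}$;
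- each $W_i$ is a flag of type $\mu^i$ in $\mathbb C^n$;
- $(X_i-t\xi_{ij})W_{ij}\subseteq W_{i,j-1}$ for all $i,j$.

It is a vector bundle over a product of flag varieties. Put
$$\Phi=\sum_s[A_s,B_s]+\sum_iX_i:\ \mathcal Y\to\mathfrak{sl}_n .$$

No array $0<\nu<\mu$ is proportional to $\mu$, because $\xi\cdot\nu\ne0=\xi\cdot\mu$. So we can choose integers $\theta_{i1}>\dots>\theta_{ir_i}$ with $\theta\cdot\mu=0$ and $\theta\cdot\nu\ne0$ for all such $\nu$. Linearize the action of $\mathrm{PGL}_n$ by a positive power of the product of the Plücker bundles of the $W_{ij}$, with exponents $\theta_{ij}-\theta_{i,j+1}$ for $j<r_i$. Let $\mathfrak M$ be the GIT quotient of $\Phi^{-1}(0)$, and let $\mathfrak M_0$ be its fibre over $t=0$.

For a subspace $U\subseteq\mathbb C^n$, put $\nu(U)_{ij}=\dim\big((U\cap W_{ij})/(U\cap W_{i,j-1})\big)$. By the Hilbert–Mumford criterion ([MFK, §4.4], and [GHH] for the relative form), a point is semistable exactly when $\theta\cdot\nu(U)\le0$ for every proper non-zero $U$ invariant under all its matrices. It is stable exactly when these inequalities are strict. By the choice of $\theta$, every semistable point is stable.

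Where $t\ne0$, the flags are determined by the $X_i$. Taking traces shows that there are no proper non-zero invariant subspaces, so all such points are stable. Dividing $B$ and $X$ by $t$ gives
$$\mathfrak M\setminus\mathfrak M_0\cong\mathcal Q\times\mathbb C^\times.\tag{8}$$

**$\mathfrak M$ and $\mathfrak M_0$ are smooth.** At a stable point, consider the algebra of matrices that commute with $A,B,X$ and preserve the flags. Its unit group is the stabilizer in $\mathrm{GL}_n$, which has dimension one. So the algebra is $\mathbb C$, and $\mathrm{PGL}_n$ acts freely.

Suppose $Y$ is trace-orthogonal to $d\Phi(v)$ for all tangent vectors $v$ with $dt(v)=0$.

- Varying $A_s$ and $B_s$ shows that $Y$ commutes with them.
- Conjugating a single pair $(X_i,W_i)$ shows that $Y$ commutes with $X_i$.
- Adding elements of $\mathfrak u_{W_i}$ to $X_i$ shows that $Y$ preserves $W_i$.

Thus $Y$ is scalar, and $(t,\Phi)$ is a submersion at this point. It follows that $t:\mathfrak M\to\mathbb C$ is smooth.

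**$\mathfrak M$ and $\mathfrak M_0$ are pure.** Both are projective over the affine variety $(\mathbb C\times\mathfrak{gl}_n^{2g+k})/\!/\mathrm{PGL}_n$. The $\mathbb C^\times$-action
$$c\cdot(t,A,B,X,W)=(c^2t,\,cA,\,cB,\,c^2X,\,W)$$
contracts that variety to a point. So in both spaces the fixed locus is projective, and every point has a limit as $c\to0$.

The Białynicki-Birula decomposition filters each space by affine bundles over smooth projective varieties. These pieces have pure $H_c^*$, and the long exact sequences show that $\mathfrak M$ and $\mathfrak M_0$ do too. Compare [HRV2, Corollary 1.3.2].

**Conclusion.** By (8), there is an exact sequence of mixed Hodge structures
$$H^m_c(\mathfrak M_0)\to H^{m+1}_c(\mathcal Q\times\mathbb C^\times)\to H^{m+1}_c(\mathfrak M).$$
The middle term therefore has weights at least $m$. It contains $H^m_c(\mathcal Q)\otimes H^1_c(\mathbb C^\times)$, and $H^1_c(\mathbb C^\times)=\mathbb Q$ has weight $0$. So $H^m_c(\mathcal Q)$ has weights at least $m$. The weights on $H^m_c$ of any variety are at most $m$, so $H_c^m(\mathcal Q)$ is pure.

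By purity, the coefficient of $u^iv^j$ in $E(\mathcal Q;u,v)$ is $(-1)^{i+j}h_c^{i,j;i+j}(\mathcal Q)$. Section 4 shows that it vanishes unless $i=j$. Hence $P_c(\mathcal Q;\sqrt q)=E(\mathcal Q;q)$, which completes the proof of Theorem C. ∎
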